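\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\nt}{\noindent}
\newcommand{\PP}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\begin{center}
{\bf Counting rational curves with a difference equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\nt {\bf 1. Introduction.} The formula of Candelas, de la Ossa, Green and Parkes for rational curves on the quintic threefold \cite{COGP} is one case of the mirror theorem for Fano and Calabi-Yau complete intersections in projective space. The first proofs, by Givental \cite{Gi1,Gi2} and by Lian, Liu and Yau \cite{LLY}, use two group actions. A circle acting on a parametrized component of the domain gives a polynomiality condition. A torus acting on the target, as in Kontsevich's work \cite{Ko}, gives further conditions coming from multiple covers of coordinate lines. Together these determine the invariants.

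\medskip

Later proofs replace the torus on the target by other machinery. Bertram \cite{Be}, followed by Lee \cite{Le}, decomposes the virtual class along the boundary with MacPherson's graph construction. Gathmann \cite{Ga} uses relative invariants, Coates and Givental \cite{CG} use their quantum Riemann-Roch theorem, and Wang \cite{Wa} localizes on auxiliary moduli spaces. Among recent treatments, \cite{At} starts from Kontsevich's sum over trees, and \cite{Ji} starts from a mirror theorem for virtual structure constants.

\medskip

In this paper we show that Givental's polynomiality argument is enough by itself, provided it is applied to two bundles. The first is the usual one. The second is obtained by twisting with $\OO(-1)$ on the parametrized component. When top Chern classes are replaced by Chern polynomials in a variable $x$, the twist shifts $x$. The hypergeometric series satisfies an evident difference equation for this shift, and the theorem follows by looking at one coefficient of that equation.

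\medskip

We state the theorem in the form given in \cite{Be}. Fix positive integers $n$ and $l_1,\dots,l_m$. Let $l=l_1+\dots+l_m$, let $E=\bigoplus\OO(l_i)$ on $\PP^n$, and let $h$ be the hyperplane class. A complete intersection $S$ of this type has class $[S]=\prod l_ih$. For $d\ge1$, the space of one-pointed stable maps has evaluation and forgetful maps
$$\ev:\overline M_{0,1}(\PP^n,d)\to\PP^n,\qquad
\pi:\overline M_{0,1}(\PP^n,d)\to\overline M_{0,0}(\PP^n,d).$$
Let $[S]_d$ be the top Chern class of $\pi^*\pi_*\ev^*E$, and let $\psi$ be the first Chern class of the cotangent line at the marked point. Define elements of $H^*(\PP^n,\QQ)[t,t^{-1}]$ by $\Sigma_0=[S]$ and
$$\Sigma_d=\ev_*\left(\frac{[S]_d}{t(t-\psi)}\right),\qquad
\phi_d=\frac{\prod_{i=1}^m\prod_{k=0}^{dl_i}(l_ih+kt)}{\prod_{k=1}^d(h+kt)^{n+1}},$$
and put $\Sigma(q)=\sum_{d\ge0}\Sigma_dq^d$ and $\Phi(q)=\sum_{d\ge0}\phi_dq^d$. The mirror theorem consists of three statements.

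\medskip

\nt {\bf Fano of Index Two or More:} If $l<n$, then $\Sigma_d=\phi_d$ for all $d$.

\medskip

\nt {\bf Fano of Index One:} If $l=n$, then for all $d$:
$$\Sigma_d=\sum_{r=0}^d\frac{(-\prod l_i!)^r\,\phi_{d-r}}{r!\,t^r}.$$

\nt {\bf Calabi-Yau:} If $l=n+1$, then there are $f,g\in q\QQ[[q]]$ with:
$$\Sigma(q)=e^{\frac htf(q)+g(q)}\,\Phi(qe^{f(q)}).$$

The proof occupies \S\S2--5. It quotes only the basic structure of the spaces of stable maps and the localization theorem. In \S6 and \S7 we also recover the version for projective bundles and the sum over combs found in \cite{Be}.

\medskip

The closest earlier proof is Givental's, in its streamlined form \cite{Gi2}. We take from it the pairing of \S3, the first of our two localizations, the effect of a change of variables on the pairing, and the plan of examining a discrepancy of least degree. We add the second bundle, and a short derivation of his formula for $\PP^n$ itself. In exchange, four steps disappear: the torus localization that yields the recursion for the invariants, the matching recursion for the hypergeometric series, the invariance of that recursion under changes of variables, and the polynomiality of the hypergeometric series. We also need no morphism to a space of polynomial maps, and no string, divisor or WDVV equation.

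\medskip

{\bf Note:} The twist by $\OO(-1)$ is an elementary instance of the shift operators of \cite{OP,BMO}, which go back to Seidel \cite{Se}. Iritani \cite{Ir} had the idea of proving a mirror theorem with shift operators, and did so for toric manifolds using the torus of the target. The operator for the scaling action on a vector bundle is used by Iritani and Koto \cite{IK}. Treating $x=\infty$ as the untwisted theory is an idea from \cite{CG}. What is new here, to our knowledge, is the uniqueness statement of Lemma 4.1 and the resulting proof.

\bigskip

\nt {\bf 2. Two Vector Bundles on the Graph Space.} Moduli spaces are regarded as orbifolds, that is, as smooth Deligne-Mumford stacks. We use the following standard facts.

\medskip

\nt {\bf Structure Theorem (see \cite{Ko,FP}):} Let $Y$ be a product of projective spaces. Then $\overline M_{0,k}(Y,\beta)$ is a compact orbifold of dimension $\dim Y+\int_\beta c_1(Y)+k-3$. Its boundary is a divisor with normal crossings, whose strata are obtained by gluing stable maps at marked points. Each node of the domain determines one local branch of the boundary. The normal line to that branch is the tensor product of the two tangent lines at the node.

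\medskip

Write $M_d=\overline M_{0,1}(\PP^n,d)$ for $d\ge1$. By homogeneity, $\ev:M_d\to\PP^n$ is a submersion, and its relative dimension is $(n+1)d-2$. We set $M_0=\PP^n$, with $\ev$ the identity. The graph space is
$$N_d=\overline M_{0,0}(\PP^n\times\PP^1,(d,1)),\qquad \dim N_d=(n+1)d+n.$$
Let $T={\bf C}^*$ act trivially on $\PP^n$ and $E$, and on $\PP^1$ with tangent weights $t$ at $0$ and $-t$ at $\infty$. Here $H^*_T({\rm point},\QQ)=\QQ[t]$. The fixed locus of the induced action on $N_d$ was described by Givental \cite{Gi1}.

\medskip

\nt {\bf Proposition 2.1:} The fixed locus in $N_d$ is the disjoint union of the spaces $Z_{a,b}=M_a\times_{\PP^n}M_b$ with $a+b=d$. The normal bundle of $Z_{a,b}$ has equivariant Euler class
$$t(t-\psi')\cdot(-t)(-t-\psi''),$$
where $\psi'$ and $\psi''$ come from $M_a$ and $M_b$. The factor $t(t-\psi')$ is omitted if $a=0$, and the factor $(-t)(-t-\psi'')$ is omitted if $b=0$.

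\medskip

{\bf Proof:} Let $(f,\rho):C\to\PP^n\times\PP^1$ be a point of $N_d$. One component $C_0$ is mapped isomorphically to $\PP^1$ by $\rho$. The rest of $C$ consists of trees attached to $C_0$, each contracted by $\rho$ and of positive degree under $f$. The point is fixed exactly when $f|_{C_0}$ is constant and all trees are attached at $0$ or $\infty$. Letting $a$ and $b$ be the degrees over $0$ and $\infty$, we get $Z_{a,b}$.

If there are $\nu\le2$ trees, then $Z_{a,b}$ has codimension $2\nu$. Moving the attaching points along $C_0$ accounts for $\nu$ normal directions, of weight $t$ at $0$ and $-t$ at $\infty$. The locus swept out is, locally, the intersection of the $\nu$ boundary branches belonging to the attaching nodes. The normal lines to these branches have classes $t-\psi'$ and $-t-\psi''$. \done

\medskip

A line bundle $L$ on a nodal curve $C$ of genus zero has $H^1(C,L)=0$ if its degree is at least $-1$ on one component and at least $0$ on all the others. Indeed, if $C$ is reducible, choose an end component $C'$ other than the first one, with node $p$, and use induction with the sequence
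$$0\to L|_{C'}(-p)\to L\to L|_{\overline{C\setminus C'}}\to0.$$
By cohomology and base change, there are therefore vector bundles with the following fibers:
$$\begin{array}{ll}
K_d\ \mbox{on}\ M_d: & H^0(C,f^*E(-p)),\ \mbox{where $p$ is the marked point},\\[3pt]
U_d\ \mbox{on}\ N_d: & H^0(C,f^*E),\\[3pt]
U'_d\ \mbox{on}\ N_d: & H^0(C,f^*E\otimes\rho^*\OO(-1)).
\end{array}$$
We set $K_0=0$, so that $K_d$ has rank $ld$ for all $d$. We linearize $\OO_{\PP^1}(-1)$ as the ideal sheaf of $0$. It then has weight $-t$ at $0$ and weight zero at $\infty$, and $U_d$ and $U'_d$ are equivariant bundles.

For a bundle $W$ of rank $r$, let $c_x(W)=\sum_ic_i(W)x^{r-i}$, with equivariant Chern classes when $W$ is linearized. Put
$$P(y)=\prod_{i=1}^m(x+l_iy),\qquad\mbox{so that}\quad c_x(E)=P(h).$$

\nt {\bf Proposition 2.2:} On $Z_{a,b}$ we have
$$c_x(U_d)=P(h)\,c_x(K_a)\,c_x(K_b),\qquad
c_x(U'_d)=c_{x-t}(K_a)\,c_x(K_b).$$
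Moreover, there is a class $H\in H^2_T(N_d,\QQ)$ which restricts to $h+at$ on each $Z_{a,b}$.

\medskip

{\bf Proof:} Restrict sections to $C_0$. Since $f$ is constant there and $E$ is globally generated, we get an exact sequence
$$0\to K_a\oplus K_b\to U_d|_{Z_{a,b}}\to\ev^*E\to0,$$
with trivial $T$-action. On the other hand, $f^*E\otimes\rho^*\OO(-1)$ restricts to $\OO(-1)^{\oplus m}$ on $C_0$, so all its sections vanish on $C_0$. Hence
$$U'_d|_{Z_{a,b}}=\bigl(K_a\otimes\OO(-1)|_0\bigr)\oplus\bigl(K_b\otimes\OO(-1)|_\infty\bigr).$$
This proves both formulas. Finally, form the same bundles with $\OO(1)$ in place of $E$, and let $H=c_1(U_d)-c_1(U'_d)$. In that case $K_a$ has rank $a$, so $H$ restricts to $h+at$. \done

\bigskip

\nt {\bf 3. Equivariant Integrals.} Our second and last quoted result is:

\medskip

\nt {\bf Localization Theorem (\cite{AB}; for orbifolds, \cite{GP}):} Let $T$ act on a compact orbifold $N$, and let $i_Z:Z\to N$ run over the fixed components, with normal Euler classes $\epsilon_Z$. After inverting $t$, every $c\in H^*_T(N,\QQ)$ satisfies $c=\sum_Z(i_Z)_*(i_Z^*c/\epsilon_Z)$. In particular,
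$$\sum_Z\int_Z\frac{i_Z^*c}{\epsilon_Z}=\int_Nc\ \in\ \QQ[t].$$

Let $R=H^*(\PP^n,\QQ)[x,t,t^{-1}]$, graded so that $h$, $x$ and $t$ have degree one. We write $\sigma$ for the substitution $x\mapsto x-t$, and a bar for the substitution $t\mapsto-t$. An expression is {\it regular} if it contains no negative power of $t$. It is $O(t^{-2})$ if it contains only the powers $t^{-2},t^{-3},\dots$. For power series, both terms are applied coefficientwise.

For $F=\sum F_dq^d$ and $G=\sum G_dq^d$ in $R[[q]]$, Givental's pairing is
$$\la G,F\ra=\int_{\PP^n}e^{hz}\,G(qe^{tz})\,\overline{F}(q)
=\sum_{a,b}q^{a+b}\int_{\PP^n}e^{(h+at)z}\,G_a\overline{F_b}.$$
It lies in $\QQ[x,t,t^{-1}][[q,z]]$. Observe that multiplying each $G_a$ by $h+at$ has the effect of applying $\partial_z$ to the pairing.

\medskip

\nt {\bf Definition:} A series $F\in R[[q]]$ is {\it admissible} if $F_0=1$ and both $\la P(h)F,F\ra$ and $\la\sigma F,F\ra$ are regular.

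\medskip

Define $J\in R[[q]]$ by $J_0=1$ and
$$J_d=\ev_*\left(\frac{c_x(K_d)}{t(t-\psi)}\right)\qquad(d\ge1).$$
The bundle $K_d$ is the kernel of the surjection $\pi^*\pi_*\ev^*E\to\ev^*E$, and $1/t(t-\psi)=t^{-2}+t^{-3}\psi+\cdots$. Therefore
\begin{equation}\label{J}
[S]\cdot J|_{x=0}=\Sigma\qquad\mbox{and}\qquad J=1+O(t^{-2}).
\end{equation}

\nt {\bf Proposition 3.1:} $J$ is admissible.

\medskip

{\bf Proof:} Localize using Propositions 2.1 and 2.2, and integrate over $Z_{a,b}=M_a\times_{\PP^n}M_b$ by first pushing forward to $\PP^n$. This gives
$$\sum_dq^d\int_{N_d}e^{Hz}c_x(U_d)=\la P(h)J,J\ra,\qquad
\sum_dq^d\int_{N_d}e^{Hz}c_x(U'_d)=\la\sigma J,J\ra.$$
The left sides are regular. \done

\medskip

\nt {\bf Lemma 3.2:} If $F_0=1$ and $\la G,F\ra$ is regular, then the first nonzero coefficient $G_d$ of $G$ is regular.

\medskip

{\bf Proof:} The coefficient of $q^d$ in the pairing is $e^{dtz}\int e^{hz}G_d$. Multiplying by $e^{-dtz}$, we see that $\int h^kG_d$ is regular for all $k$. These integrals are the coefficients of $G_d$ as a polynomial in $h$. \done

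\medskip

As a first application, we rederive Givental's formula for projective space. Let $J^0$ be the series $J$ formed with $E=0$.

\medskip

\nt {\bf Corollary 3.3:} For $d\ge1$:
$$J^0_d=\ev_*\left(\frac1{t(t-\psi)}\right)=\frac1{\prod_{k=1}^d(h+kt)^{n+1}}.$$

{\bf Proof:} Put $G_d=(h+dt)^{n+1}J^0_d-J^0_{d-1}$ for $d\ge1$, and $G_0=h^{n+1}=0$. We must show that $G=0$. Proposition 3.1 holds for $E=0$ with the same proof, so
$$\la G,J^0\ra=(\partial_z^{n+1}-qe^{tz})\la J^0,J^0\ra$$
is regular. If $G\ne0$, its first nonzero coefficient $G_d$ is therefore regular. But $J^0_d$ is homogeneous of degree $-(n+1)d$, so $G_d$ has degree $(n+1)(1-d)$. Hence $d=1$ and $G_1$ is a rational number, which we may compute by restricting to a point $p\in\PP^n$. The fiber of $M_1$ over $p$ is the $\PP^{n-1}$ of lines through $p$, and $\psi$ is its hyperplane class. So $J^0_1|_p=t^{-n-1}$ and $G_1=0$, a contradiction. \done

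\bigskip

\nt {\bf 4. The Fano Cases.} The counterpart of $J$ is the series $I\in R[[q]]$ with
$$I_d=\frac{\prod_{i=1}^m\prod_{k=1}^{dl_i}(x+l_ih+kt)}{\prod_{k=1}^d(h+kt)^{n+1}}.$$
It has the following properties.

\medskip

(a) $[S]\cdot I|_{x=0}=\Phi$.

\smallskip

(b) $I_d$ is homogeneous of degree $(l-n-1)d$. In particular, no power of $t$ higher than $t^{(l-n-1)d}$ occurs in it.

\smallskip

(c) $I_d$ and $J_d$ have degree $ld$ in $x$, with the same leading coefficient.

\smallskip

(d) $P(h+dt)\,\sigma I_d=P(h)\,I_d$.

\medskip

\nt Properties (a) and (b) are clear, and (c) is Corollary 3.3, since $K_d$ has rank $ld$. Each side of (d) is obtained from $I_d$ by extending the products in the numerator to $k=0$.

The next lemma is the main step of the proof.

\medskip

\nt {\bf Lemma 4.1:} Let $F$ be admissible. Suppose that for each $d\ge1$, the difference $F_d-I_d$ is $O(t^{-2})$ and has degree less than $ld$ in $x$. Then $F=I$.

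\medskip

{\bf Proof:} Define $G$ by $G_d=P(h+dt)\,\sigma F_d-P(h)F_d$. Then
$$\la G,F\ra=P(\partial_z)\la\sigma F,F\ra-\la P(h)F,F\ra$$
is regular. Suppose that $F\ne I$, and take the least $d$ for which $\Delta=F_d-I_d$ is nonzero. Let $cx^s$ be the leading term of $\Delta$ as a polynomial in $x$. Thus $s<ld$, and $c$ is nonzero and $O(t^{-2})$. By (d), $G$ vanishes modulo $q^d$, and
\begin{align*}
G_d&=\bigl(P(h+dt)-P(h)\bigr)\,\sigma\Delta+P(h)\,(\sigma\Delta-\Delta)\\
&=(ld-s)\,tc\,x^{m+s-1}+\mbox{lower powers of $x$}.
\end{align*}
Since $ld-s\ne0$ and $tc$ contains only negative powers of $t$, the coefficient $G_d$ is nonzero and not regular. This contradicts Lemma 3.2. \done

\medskip

To meet the hypothesis on $t$, we may have to change variables. The next computation is Givental's (compare \cite[Theorem F]{Gi2}).

\medskip

\nt {\bf Lemma 4.2:} Let $A\in1+q\QQ[[q]]$ and $u,v,w\in q\QQ[[q]]$. Then
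$$F(q)=A(q)\,e^{(hu(q)+xv(q)+w(q))/t}\,J(qe^{u(q)})$$
is admissible.

\medskip

{\bf Proof:} Clearly $F_0=1$. The series $\delta u=(u(qe^{tz})-u(q))/t$ lies in $qz\,\QQ[t][[q,z]]$, and so do the analogous series $\delta v$ and $\delta w$. Put $q'=qe^{u(q)}$ and $z'=z+\delta u$. Then $q'e^{tz'}=qe^{tz}e^{u(qe^{tz})}$, and the definition of the pairing gives
$$\la P(h)F,F\ra(q,z)=A(qe^{tz})A(q)\,e^{x\,\delta v+\delta w}\,\la P(h)J,J\ra(q',z').$$
The same identity relates $\la\sigma F,F\ra$ to $\la\sigma J,J\ra$, with an extra factor $e^{-v(qe^{tz})}$ on the right. Both right sides are regular by Proposition 3.1. \done

\medskip

\nt {\bf Proof in Index Two or More:} If $l<n$, then $I=1+O(t^{-2})$ by (b). By (\ref{J}) and (c), Lemma 4.1 applies to $F=J$. So $J=I$. Setting $x=0$ and multiplying by $[S]$ gives $\Sigma=\Phi$. \done

\medskip

\nt {\bf Proof in Index One:} Let $l=n$ and $c=\prod l_i!$. By (b), $I=1+cq/t+O(t^{-2})$. The series $F=e^{cq/t}J$ has the same expansion, and it is admissible by Lemma 4.2. The difference $F_d-J_d$ has degree at most $l(d-1)$ in $x$, so (c) and Lemma 4.1 give $F=I$. Hence $\Sigma=e^{-cq/t}\Phi$, which is the required formula. \done

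\bigskip

\nt {\bf 5. The Calabi-Yau Case.} Let $l=n+1$. Every $I_d$ is now homogeneous of degree zero, so
$$I=A(q)+\frac{B(q)h+\Gamma(q)x}{t}+O(t^{-2})$$
with $A\in1+q\QQ[[q]]$ and $B,\Gamma\in q\QQ[[q]]$. Set
$$F(q)=A\,e^{(Bh+\Gamma x)/(At)}\,J(qe^{B/A}).$$
This series is admissible by Lemma 4.2, and $F-I=O(t^{-2})$ by (\ref{J}). Each $x$ in the exponent is accompanied by at least one $q$. Thus $F_d-J_d$ is a sum, over $1\le k\le d$, of $J_{d-k}$ times a polynomial of degree at most $k$ in $x$. Because $l\ge2$, such a term has degree at most $l(d-k)+k<ld$ in $x$. By (c) and Lemma 4.1, $F=I$.

Setting $x=0$ and multiplying by $[S]$, we obtain
$$\Phi(q)=A\,e^{hB/(At)}\,\Sigma(qe^{B/A}).$$
The substitution $Q=qe^{B(q)/A(q)}$ is invertible, so we can define $f$ and $g$ by
$$f(Q)=-B(q)/A(q),\qquad g(Q)=-\log A(q).$$
Then $q=Qe^{f(Q)}$ and $\Sigma(Q)=e^{\frac htf(Q)+g(Q)}\Phi(Qe^{f(Q)})$. This completes the proof of the mirror theorem. \done

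\medskip

\nt {\bf Example:} For the quintic threefold,
$$\phi_1=5h\left(120+770\,\frac ht+575\,\frac{h^2}{t^2}-1150\,\frac{h^3}{t^3}\right).$$
Here $A=1+120q+\cdots$ and $B=770q+\cdots$. The change of variables removes the first two terms and leaves $\Sigma_1=2875\,h^3t^{-2}-5750\,h^4t^{-3}$, which records the $2875$ lines.

\bigskip

\nt {\bf 6. Projective Bundles.} Let $V$ be a vector bundle of rank $n+1$ on a connected projective manifold $X$, with Chern roots $\xi_j$. Let $\PP(V)$ be the bundle of lines in $V$ and let $h=c_1(\OO(1))$, so that $\prod_j(h+\xi_j)=0$. Define $\Sigma_d$ using $E=\bigoplus\OO_{\PP(V)}(l_i)$ and stable maps to the fibers of $\PP(V)\to X$. In the denominators of $\phi_d$ and $I_d$, replace $(h+kt)^{n+1}$ by $\prod_j(h+\xi_j+kt)$.

\medskip

\nt {\bf Theorem 6.1:} The two Fano formulas hold as stated. If $l=n+1$, then there are $f,g,\kappa\in q\QQ[[q]]$ with:
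$$\Sigma(q)=e^{(hf(q)+c_1(V)\kappa(q))/t+g(q)}\,\Phi(qe^{f(q)}).$$

{\bf Proof:} The spaces of \S2 become locally trivial bundles over $X$, with $T$ acting along the fibers, and Propositions 2.1 and 2.2 are unchanged. Work with even cohomology, and read each integral as a push-forward to $X$. Equivariant classes on $N_d$ push forward into $H^*(X,\QQ)[t]$, so Proposition 3.1 holds.

Lemma 3.2 holds because $1,h,\dots,h^n$ is a basis over $H^*(X,\QQ)$, and the matrix of push-forwards of $h^{i+j}$ is invertible: its entries are $0$ for $i+j<n$ and $1$ for $i+j=n$. In Corollary 3.3 and its proof, replace the polynomial $y^{n+1}$ by $\prod_j(y+\xi_j)$ throughout. A regular element of degree zero is still a rational number, so the proof goes through.

Properties (a)--(d), Lemma 4.1 and the two Fano proofs need no change. The proof of Lemma 4.2 also allows $w$ to have coefficients in $H^2(X,\QQ)$. When $l=n+1$, the coefficient of $t^{-1}$ in $I$ acquires one more term $\Gamma'(q)c_1(V)$, with $\Gamma'\in q\QQ[[q]]$. Include $w=\Gamma'c_1(V)/A$ in the definition of $F$ in \S5. This does not affect the bound on degrees in $x$, so again $F=I$. The formula follows with $\kappa(Q)=-\Gamma'(q)/A(q)$. \done

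\bigskip

\nt {\bf 7. The Relationship with Bertram's Formula.} In \cite{Be} the invariants are first obtained as a sum over combs. That formula follows from ours by writing the change of variables as the exponential of a first order operator. We work over $X$, which may be a point.

\medskip

\nt {\bf Proposition 7.1:} If $l=n+1$, then there are linear forms $\lambda_k(h,t)=\alpha_kh+\beta_kt+\gamma_kc_1(V)$ with rational coefficients, for $k\ge1$, such that:
$$\Sigma_d=\sum_{r\ge0}\ \sum_{0\le d_1<\dots<d_{r+1}=d}
\frac{\phi_{d_1}\prod_{i=1}^r\lambda_{d_{i+1}-d_i}(h+d_it,t)}{r!\,t^r}.$$

{\bf Proof:} For any such forms, let $\alpha(q)=\sum\alpha_kq^k$, define $\beta(q)$ and $\gamma(q)$ likewise, and put
$$L=\alpha(q)\left(\frac ht+q\partial_q\right)+\beta(q)+\gamma(q)\frac{c_1(V)}t.$$
This operator sends $q^d$ to $\sum_kq^{d+k}\lambda_k(h+dt,t)/t$. So the right side of the formula is the coefficient of $q^d$ in $e^L\Phi$.

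Define $f_s,g_s,\kappa_s\in q\QQ[s][[q]]$, order by order in $q$, as the solutions of
$$\partial_sf_s=\alpha(qe^{f_s}),\qquad
\partial_sg_s=\beta(qe^{f_s}),\qquad
\partial_s\kappa_s=\gamma(qe^{f_s})$$
that vanish at $s=0$. Let $\tau_sG=e^{(hf_s+c_1(V)\kappa_s)/t+g_s}\,G(qe^{f_s})$. Then $\tau_0$ is the identity, and the chain rule gives $\partial_s\tau_s=\tau_sL$. Hence $\tau_1=e^L$.

At $s=1$, the coefficients of $q^k$ in $f_s,g_s,\kappa_s$ are $\alpha_k,\beta_k,\gamma_k$ respectively, plus polynomials in the $\alpha_j,\beta_j,\gamma_j$ with $j<k$. We can therefore choose the $\lambda_k$ one after another so that these three series are the $f,g,\kappa$ of Theorem 6.1. Then $e^L\Phi=\Sigma$. \done

\medskip

The Fano formulas have the same shape. In index two or more all the $\lambda_k$ vanish, and in index one the only nonzero term is the constant $\lambda_1=-\prod l_i!$.

\end{document}
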